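\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\sl Sharp Super-Poincar\'e Inequalities for\\ Subordinated Semigroups without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gentil and Maheux transferred the super-Poincar\'e inequality from the generator $-A$ of a symmetric $L^1$-contractive semigroup to $-g(A)$, for any Bernstein function $g$. We remove the symmetry assumption. If the semigroup is contractive on $L^1$ and $L^\infty$, their rate function remains valid unchanged. If it is only contractive on $L^1$, the rate must be multiplied by a finite factor, and we compute the best factor for every $g$. If it is contractive on $L^1$ and $L^p$ with $2\le p<\infty$, and $g$ is a complete Bernstein function, the best factor at the spectral level $s$ is $g(s)/(sg'(s))$. In particular it equals $1/\alpha$ for $A^\alpha$.
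\end{abstract}

\noindent{\bf Key words:} Super-Poincar\'e inequality, Nash-type inequality, Non-symmetric semigroup, Bernstein function, Wiener--Hopf factorization.

\section{Introduction and main results}\label{intro}

Let $(X,\mu)$ be a $\sigma$-finite measure space. Throughout, $(T_t)_{t\ge0}$ is a strongly continuous, uniformly bounded semigroup on the complex space $L^2(\mu)$, with generator $-A$. It need not be symmetric, sectorial or positivity preserving. We call it \emph{contractive on $L^p$} if $\|T_tf\|_p\le\|f\|_p$ for all $t>0$ and $f\in L^2\cap L^p$. For $1\le p\le\infty$, set
$$
\A_p=\{A:\ (T_t)\text{ is contractive on }L^1\text{ and on }L^p\},
$$
the measure space being arbitrary. By interpolation, these classes decrease as $p$ increases. The class $\A_\infty$ covers all Markov semigroups with invariant measure $\mu$, reversible or not. By duality, it also contains every self-adjoint member of $\A_1$.

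The operator $A$ satisfies a \emph{super-Poincar\'e inequality} with rate function $\beta\ge0$ if
\begin{equation}\label{sp}
\|f\|_2^2\le r\re(Af,f)+\beta(r)\|f\|_1^2,\qquad f\in\D(A)\cap L^1,\ r>0.
\end{equation}
The smallest admissible value of $\beta(r)$ in $[0,\infty]$ is denoted by $\beta_A(r)$.

We consider non-zero Bernstein functions
\begin{equation}\label{levy}
g(z)=bz+\int_0^\infty(1-e^{-tz})\,\nu(dt),\qquad \re z\ge0,
\end{equation}
where $b\ge0$ and $\nu$ is a positive measure on $(0,\infty)$ with $\int(1\wedge t)\,\nu(dt)<\infty$. A constant term is harmless, see Section \ref{prelim}. The function $g$ is \emph{complete} if
\begin{equation}\label{cbf}
g(z)=bz+\int_0^\infty\frac{z}{z+\sigma}\,\varrho(d\sigma)
\end{equation}
for a positive measure $\varrho$ on $(0,\infty)$ with $\int(1+\sigma)^{-1}\varrho(d\sigma)<\infty$, see \cite{ssv}.

The subordinated semigroup is $T^g_t=\int T_u\,\nu^g_t(du)$, where $\nu_t^g$ is the probability measure on $[0,\infty)$ with Laplace transform $e^{-tg}$. By Phillips' theorem \cite{ph}, its generator $-g(A)$ satisfies
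\begin{equation}\label{phillips}
g(A)f=bAf+\int_0^\infty(f-T_tf)\,\nu(dt),\qquad f\in\D(A)\subset\D(g(A)).
\end{equation}
Clearly $A\in\A_p$ implies $g(A)\in\A_p$.

The main theorem of Gentil and Maheux \cite[Theorem 1.1]{gm} says that
\begin{equation}\label{transfer}
\beta_{g(A)}\Big(\frac1{g(s)}\Big)\le C\,\beta_A\Big(\frac1s\Big)
\end{equation}
holds with $C=1$ for all $s>0$, when $A\in\A_1$ is \emph{self-adjoint}. Given $g$ and $s$, let $C_p(g,s)$ be the smallest $C$ for which \eqref{transfer} holds for \emph{all} $A\in\A_p$ with $\beta_A(1/s)<\infty$.

Our first result contains their theorem and shows that symmetry can be dropped at no cost.

\begin{thm}\label{main1}
Let $A\in\A_\infty$ satisfy \eqref{sp} and let $g$ be a Bernstein function. Then $g(A)$ satisfies the super-Poincar\'e inequality with rate function
$$
\beta_g(r)=\beta\Big(\frac1{g^{-1}(1/r)}\Big),\qquad r>\frac1{g(+\infty)}.
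$$
More precisely, $C_\infty(g,s)=1$ for all $s>0$.
\end{thm}

The problem is more delicate when only the contraction on $L^1$ is kept. For non-linear $g$, define
$$
\Gamma(g,s)=\exp\Big(\frac1\pi\int_\R\frac{\log\big(\re g(s+isy)-g(s)\big)}{1+y^2}\,dy\Big),
\qquad
S(g,s)=1+\frac{\big(g(s)-\frac12g(2s)\big)^2}{g(s)\,\Gamma(g,s)}.
$$
We shall see that $0<\Gamma(g,s)<\infty$. For linear $g$, set $S(g,s)=1$. The second result solves the problem for every Bernstein function.

\begin{thm}\label{main2}
Let $A\in\A_1$ satisfy \eqref{sp} and let $g$ be a Bernstein function. Then $g(A)$ satisfies the super-Poincar\'e inequality with rate function
$$
S\big(g,g^{-1}(1/r)\big)\,\beta_g(r),\qquad r>\frac1{g(+\infty)}.
$$
The factor is optimal for each $g$ and each $r$. More precisely,
$$
C_p(g,s)=S(g,s),\qquad 1\le p<2,\ s>0.
$$
\end{thm}

The third result concerns the remaining exponents.

\begin{thm}\label{main3}
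Let $2\le p<\infty$ and $s>0$.
\begin{enumerate}
\item For every Bernstein function $g$,
$$
\frac{g(s)}{sg'(s)}\le C_p(g,s)\le S(g,s).
$$
\item If $g$ is complete, then $C_p(g,s)=\dfrac{g(s)}{sg'(s)}$.
\item If $g(x)=G(1-e^{-\lambda x})$, with $\lambda>0$ and $G$ a complete Bernstein function, then
$$
C_p(g,s)=\frac{g(s)}{sg'(s)}\cdot\frac{\lambda s}2\coth\frac{\lambda s}2 .
$$
\end{enumerate}
\end{thm}

If $g$ is not linear, then $g(s)>sg'(s)$. Hence, for each such $g$, Theorem \ref{main1} becomes false when $\infty$ is replaced by any finite $p$. All our lower bounds come from positivity preserving semigroups on finite sets, for which $\beta_A(r)$ is finite for every $r>0$. One case is not determined exactly: for $2\le p<\infty$ and $g$ outside the classes (ii) and (iii), we only prove the bounds (i).

The theorems give the exact factor for the four families of examples in \cite{gm}. For $A\in\A_p$, $2\le p<\infty$, we obtain the following rates.
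\begin{enumerate}
\item \emph{Fractional powers.} For $A^\alpha$, $0<\alpha<1$: $\quad\alpha^{-1}\beta(r^{1/\alpha})$.
\item \emph{Gamma subordinator.} For $\log(I+A)$:
$$
\frac{1}{r(1-e^{-1/r})}\;\beta\big((e^{1/r}-1)^{-1}\big).
$$
\item \emph{Generalized geometric stable subordinators.} For $[\log(I+A^\alpha)]^\gamma$, $\alpha,\gamma\in(0,1]$:
$$
\frac{\ell}{\alpha\gamma(1-e^{-\ell})}\;\beta\big((e^{\ell}-1)^{-1/\alpha}\big),\qquad \ell=r^{-1/\gamma}.
$$
\item \emph{Random walks.} For $I-T_\lambda$ and $r>1$:
$$
\Big(1+\frac1{2(r-1)}\Big)\,\beta\Big(\frac{\lambda}{\log\frac r{r-1}}\Big).
$$
\end{enumerate}

The three regimes are distinct in general. For $g(x)=\frac{12x}{x+1}+\frac{11x}{x+2}$ one has
$$
\re g(1+iy)-g(1)=\frac{40}3\,\frac{y^2(y^2+25/4)}{(y^2+4)(y^2+9)},\qquad \Gamma(g,1)=\frac{245}{216},
$$
so that $C_\infty(g,1)=1<C_2(g,1)=\frac{87}{49}<C_1(g,1)=\frac{103}{58}$. Moreover, no finite factor exists if contractivity is assumed only for exponents in a compact subset of $(1,\infty)$, even for symmetric semigroups (Proposition \ref{noend}).

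For Nash-type inequalities we obtain the following.

\begin{cor}\label{nash}
Let $A\in\A_p$, $1\le p\le\infty$, and let $D:[0,\infty)\to[0,\infty)$ be non-decreasing. Assume that $\|f\|_2^2D(\|f\|_2^2)\le\re(Af,f)$ for $f\in\D(A)$ with $\|f\|_1\le1$. Then, for every Bernstein function $g$ and every $y>0$ with $D(y)>0$,
$$
\re(g(A)f,f)\ge g(D(y))\big(\|f\|_2^2-C_p(g,D(y))\,y\big),\qquad f\in\D(g(A)),\ \|f\|_1\le1.
$$
In particular, if $p=\infty$, then for the same $f$,
\begin{equation}\label{nashinf}
\re(g(A)f,f)\ge\|f\|_2^2\,\sup_{\rho>1}\,(1-\rho^{-1})\,(g\circ D)(\rho^{-1}\|f\|_2^2).
\end{equation}
\end{cor}

Let us compare with earlier work. Bendikov and Maheux \cite{bm} treated fractional powers of self-adjoint operators. General Bernstein functions were treated in \cite{gm}, where \eqref{nashinf} is proved in the symmetric case, and by Schilling and Wang \cite{sw}. The closest non-symmetric result known to us is \cite[Theorem 2]{sw}. For $A\in\A_2$ it gives the lower bound $\frac x4\,g(2D(x/2))$, where $x=\|f\|_2^2$. The super-Poincar\'e inequality that follows has a loss \emph{inside the argument} of $\beta$, which our results avoid. For example, take $\beta(r)=cr^{-d/2}$ and $g(x)=\log(1+x)$. As $r\to0$, that bound gives the rate $\exp((2d+o(1))/r)$, whereas Theorem \ref{main3} gives $O(r^{-1}e^{d/(2r)})$ under the same assumptions. For accretive matrices and complete $g$, one has $\re g(A)\ge g(\re A)$, see \cite{bks}; in that special case Theorem \ref{main1} can also be derived from \cite{gm}.

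The proof of Theorem \ref{main1} is short. It combines F.-Y. Wang's decay estimate \cite{w}, also used in \cite{gm}, with the classical device of splitting $T_t$ and passing to the adjoint \cite{n}. Theorem \ref{main2} rests on an exact identity, \eqref{identity} below, which comes from the Wiener--Hopf factorization of a random walk attached to $g$. It is in the spirit of the positive-real lemma of control theory \cite{wi}. What matters here is that ladder heights have a \emph{positive} law, so that the contraction on $L^1$ can be used without loss.

\medskip
Section \ref{proofs} contains the proofs of Theorem \ref{main1}, of the upper bounds for $C_p$ and of Corollary \ref{nash}. The matching examples are built in Section \ref{optimal}. Section \ref{settings} describes some settings where the results apply. The Appendix collects two classical facts on factorization.

\section{Proof of the inequalities}\label{proofs}

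\subsection{Super-Poincar\'e inequality, semigroup decay and duality}\label{prelim}

Replacing $A$ by $A/s$ and $g$ by $g(s\,\cdot)$ leaves $g(A)$ and the classes $\A_p$ unchanged. So \emph{we take $s=1$ in the proofs of the three theorems}. Put $B=A-I$. For a number $\beta\ge0$, the inequality $\beta_A(1)\le\beta$ means that
\begin{equation}\label{H}
\re(Bf,f)\ge-\beta\|f\|_1^2,\qquad f\in\D(A)\cap L^1.
\end{equation}
Therefore $C_p(g,1)$ is the smallest $C$ such that, for $A\in\A_p$, \eqref{H} implies
\begin{equation}\label{goal}
Q(f):=\re(g(A)f,f)-g(1)\|f\|_2^2\ \ge\ -C\,g(1)\,\beta\,\|f\|_1^2,\qquad f\in\D(g(A))\cap L^1.
\end{equation}
Adding a constant $a>0$ to $g$ does not change $Q$. Thus our results extend to $a+g$, the best factor in \eqref{transfer} being multiplied by $g(s)/(a+g(s))<1$.

By \eqref{phillips}, for $f\in\D(A)$,
\begin{equation}\label{Q}
Q(f)=b\re(Bf,f)+\int_0^\infty\big(e^{-t}\|f\|_2^2-\re(T_tf,f)\big)\,\nu(dt).
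\end{equation}
If $A\in\A_1$ and $\gamma$ is a finite positive measure on $[0,\infty)$, testing against functions of $L^2\cap L^\infty$ gives
\begin{equation}\label{average}
\Big\|\int T_tf\,\gamma(dt)\Big\|_1\le\gamma([0,\infty))\,\|f\|_1,\qquad f\in L^1\cap L^2.
\end{equation}
In particular $J_n=n(n+A)^{-1}$ is contractive on $L^1$. It also commutes with $g(A)$ and tends strongly to $I$ on $L^2$. Hence it suffices to prove \eqref{goal} for $f\in\D(A)\cap L^1$.

\begin{lem}\label{decay}
\begin{enumerate}
\item If $A\in\A_1$ satisfies \eqref{H}, then for $f\in L^1\cap L^2$ and $t>0$,
$$
\|T_tf\|_2^2\le e^{-2t}\|f\|_2^2+(1-e^{-2t})\beta\|f\|_1^2 .
$$
\item If $A\in\A_1$, or if $\mu$ is finite, then $\beta_{A^*}(r)\le\beta_A(r)$ for all $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is the argument of \cite{w}. For $f\in\D(A)\cap L^1$,
$$
\frac d{dt}\big(e^{2t}\|T_tf\|_2^2\big)=-2e^{2t}\re(BT_tf,T_tf)\le2e^{2t}\beta\|f\|_1^2 .
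$$
Integrate this, and approximate a general $f$ by $J_nf$.

(ii) The domains of $A$ and $A^*$ may differ, so an argument is needed. Assume $\beta_A(r)<\infty$. Let $f\in\D(A^*)\cap L^1$ and $f_n=J_nf$. In both cases $\limsup\|f_n\|_1\le\|f\|_1$. Since $f=f_n+n^{-1}Af_n$,
$$
r\re(f_n,A^*f)=r\re(Af_n,f_n)+\frac rn\|Af_n\|_2^2\ge\|f_n\|_2^2-\beta_A(r)\|f_n\|_1^2 .
$$
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $A\in\A_\infty$ satisfy \eqref{H}. Then $A^*\in\A_1$ by duality, and $A^*$ satisfies \eqref{H} by Lemma \ref{decay} (ii). So Lemma \ref{decay} (i) applies to both $(T_t)$ and $(T_t^*)$, and
$$
|(T_tf,f)|\le\|T_{t/2}f\|_2\,\|T^*_{t/2}f\|_2\le e^{-t}\|f\|_2^2+(1-e^{-t})\beta\|f\|_1^2 .
$$
Inserting this and \eqref{H} in \eqref{Q} gives \eqref{goal} with $C=1$. For $A=0$ on a single point of mass one, both sides of \eqref{transfer} with $C=1$ equal $1$. Hence $C_\infty(g,1)=1$.\qed

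\subsection{The upper bound in Theorem \ref{main2}}

For linear $g$ there is nothing to prove, so let $\nu\ne0$. Set
\begin{equation}\label{W}
W(y)=\re g(1+iy)-g(1)=\int_0^\infty(1-\cos ty)e^{-t}\,\nu(dt),\qquad \theta=g(1)-\tfrac12g(2).
\end{equation}
The function $W$ is even and continuous, and $0\le W(y)\le\frac12|g''(1)|\,y^2$. Fix $A\in\A_1$ satisfying \eqref{H}, and $f\in\D(A)\cap L^1$. We must show that
\begin{equation}\label{goal2}
Q(f)\ge-\Big(g(1)+\frac{\theta^2}{\Gamma(g,1)}\Big)\beta\|f\|_1^2 .
\end{equation}
In the first three steps we assume that $\nu$ is finite and carried by a bounded interval $(0,K]$.

\medskip\noindent\emph{Step 1: an identity.}
Let $N=\int e^{-t}\nu(dt)$, and let $F$ be the symmetric probability measure on $\R$ whose restriction to $(0,\infty)$ is $(2N)^{-1}e^{-t}\nu(dt)$. By Lemma \ref{wh}, there are $c>0$ and a probability measure $\chi$ on $(0,K]$ such that
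\begin{equation}\label{fact}
N(\delta_0-F)=c\,(\delta_0-\chi)*(\delta_0-\check\chi),
\end{equation}
where $\check\chi$ is the reflection of $\chi$. Put
$$
U_t=e^tT_t,\qquad \varphi(t)=\re(U_{|t|}f,f),\qquad h_a=\int_{(a,K]}U_{t-a}f\,\chi(dt)\quad(0\le a\le K).
$$
Each $h_a$ belongs to $\D(A)\cap L^1$. We claim that
\begin{equation}\label{identity}
Q(f)=b\re(Bf,f)+c\,\|f-h_0\|_2^2+2c\int_0^K\re(Bh_a,h_a)\,da .
\end{equation}
Indeed, $\frac d{da}U_{t-a}f=BU_{t-a}f$ for $a<t$. Hence, for $t,u>0$,
$$
\re\int_0^{t\wedge u}\big[(BU_{t-a}f,U_{u-a}f)+(U_{t-a}f,BU_{u-a}f)\big]\,da=\varphi(t-u)-\re(U_tf,U_uf).
$$
Integrating with respect to $\chi(dt)\chi(du)$ gives
$$
2\int_0^K\re(Bh_a,h_a)\,da=\iint\varphi(t-u)\,\chi(dt)\chi(du)-\|h_0\|_2^2 .
$$
On the other hand, $\|f-h_0\|_2^2=\varphi(0)-2\int\varphi\,d\chi+\|h_0\|_2^2$. As $\varphi$ is even, the sum of these two quantities is the integral of $\varphi$ against $(\delta_0-\chi)*(\delta_0-\check\chi)$. By \eqref{fact}, $c$ times this sum equals $\int(\varphi(0)-\varphi(t))e^{-t}\nu(dt)$, which is the integral in \eqref{Q}. This proves \eqref{identity}.

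\medskip\noindent\emph{Step 2: use of the contraction on $L^1$.}
Let $m_a=\int_{(a,K]}e^{t-a}\chi(dt)$. By \eqref{average}, $\|h_a\|_1\le m_a\|f\|_1$. So \eqref{H} and \eqref{identity} give
$$
Q(f)\ge-\Big(b+2c\int_0^Km_a^2\,da\Big)\beta\|f\|_1^2 .
$$
To evaluate the constant, apply \eqref{identity} to $A=0$ and $f=1$ on a point of mass one. There $h_a=m_a$, $B=-1$ and $Q(f)=-g(1)$. We get
$$
b+2c\int_0^Km_a^2\,da=g(1)+\kappa(-1)^2,\qquad\text{where}\quad\kappa(z)=\sqrt c\,\Big(1-\int e^{-tz}\chi(dt)\Big).
$$

\noindent\emph{Step 3: computation of $\kappa(-1)$.}
Taking two-sided Laplace transforms in \eqref{fact} yields
$$
\kappa(z)\kappa(-z)=\int(1-\cosh tz)\,e^{-t}\,\nu(dt),\qquad z\in\mathbb C.
$$
Thus $|\kappa(iy)|^2=W(y)$ and $\kappa(1)\kappa(-1)=-\theta$. By \eqref{outer}, $(1+y^2)^{-1}\log W(y)$ is integrable and $\kappa(1)^2=\Gamma(g,1)$. Hence $\kappa(-1)^2=\theta^2/\Gamma(g,1)$, and \eqref{goal2} follows.

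\medskip\noindent\emph{Step 4: general $\nu$.}
Let $g_n$ be obtained from $g$ by restricting $\nu$ to $[1/n,n]$, with $n$ so large that the restriction is non-zero. Then $g_n\to g$ pointwise, and $g_n(A)f\to g(A)f$ by \eqref{phillips}. The corresponding functions $W_n$ increase to $W$, and $(1+y^2)^{-1}\log W_n(y)$ is integrable by Step 3. By monotone convergence and the upper bound on $W$, the numbers $\Gamma(g_n,1)$ increase to $\Gamma(g,1)\in(0,\infty)$. So \eqref{goal2} passes to the limit.

We have proved that $C_p(g,1)\le C_1(g,1)\le S(g,1)$ for every $p$.\qed

\subsection{The upper bounds in Theorem \ref{main3}}

The upper bound in (i) has just been proved. For the other two, let $A\in\A_2$ satisfy \eqref{H}. Then $\re(Ay,y)\ge0$ for all $y\in\D(A)$.

\medskip\noindent\emph{Upper bound in (ii).}
Let $g$ be given by \eqref{cbf} and let $f\in\D(A)\cap L^1$. Write $R_\sigma=(\sigma+A)^{-1}$. The measure $\nu$ has density $\int\sigma e^{-\sigma t}\varrho(d\sigma)$, so \eqref{phillips} reads $g(A)f=bAf+\int AR_\sigma f\,\varrho(d\sigma)$. Define vectors $v_\sigma$ and a measure $\tau$ on $(0,\infty]$ by
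$$
v_\sigma=(1+\sigma)R_\sigma f,\qquad v_\infty=f,\qquad\tau(d\sigma)=\frac{\sigma}{(1+\sigma)^2}\,\varrho(d\sigma)+b\,\delta_\infty .
$$
Then $\int d\tau=g'(1)$ and $\int(1+\sigma^{-1})\,\tau(d\sigma)=g(1)$. Both in $L^1$ and in the graph norm of $A$, the norm of $v_\sigma$ is at most $1+\sigma^{-1}$ times that of $f$. Hence
$$
h=\int v_\sigma\,\tau(d\sigma)\in\D(A)\cap L^1,\qquad\|h\|_1\le g(1)\|f\|_1 .
$$
From $AR_\sigma f-\frac1{1+\sigma}f=\frac{\sigma}{(1+\sigma)^2}Bv_\sigma$ we get $g(A)f-g(1)f=Bh$, so $Q(f)=\re(Bh,f)$.

We claim that
\begin{equation}\label{pair}
\re(Bv_\sigma,f-v_{\sigma'})\ge0,\qquad\sigma,\sigma'\in(0,\infty].
\end{equation}
This is trivial if $\sigma'=\infty$. Otherwise $f-v_{\sigma'}=R_{\sigma'}Bf$. If $\sigma=\infty$, the left side is $\re((\sigma'+A)y,y)\ge0$ with $y=R_{\sigma'}Bf$. If $\sigma<\infty$, put $y=R_\sigma R_{\sigma'}Bf$. The left side is then $1+\sigma$ times
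$$
\re\big((\sigma'+A)y,(\sigma+A)y\big)=\sigma\sigma'\|y\|_2^2+(\sigma+\sigma')\re(Ay,y)+\|Ay\|_2^2\ge0 .
$$
This proves \eqref{pair}. Integrating it with respect to $\tau\otimes\tau$ and applying \eqref{H} to $h$, we obtain
$$
g'(1)\,Q(f)\ge\re(Bh,h)\ge-\beta\,g(1)^2\|f\|_1^2 .
$$
This is \eqref{goal} with $C=g(1)/g'(1)$.

\medskip\noindent\emph{Upper bound in (iii).}
Let $g_\lambda(x)=1-e^{-\lambda x}$ and $s'=1-e^{-\lambda}$. For $g_\lambda$ we have $\theta=s'^2/2$ and $W(y)=\frac12e^{-\lambda}|1-e^{-i\lambda y}|^2$. By \eqref{outer}, $\Gamma(g_\lambda,1)=\frac12e^{-\lambda}s'^2$, and so $S(g_\lambda,1)=(1+e^\lambda)/2$.

Subordinating by $g_\lambda$ and then by $G$ amounts to subordinating by $g$, as one sees on Laplace transforms. Apply the upper bound of Theorem \ref{main2} to $A$ and $g_\lambda$, and then that of (ii) to $g_\lambda(A)\in\A_2$ and $G$ at the level $s'$. Since $g'(1)=\lambda e^{-\lambda}G'(s')$, this gives
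$$
C_p(g,1)\le\frac{1+e^\lambda}2\cdot\frac{G(s')}{s'G'(s')}=\frac{g(1)}{g'(1)}\cdot\frac\lambda2\coth\frac\lambda2 ,
$$
as required.\qed

\subsection{Proof of Corollary \ref{nash}}

Since $D$ is non-negative and non-decreasing, $xD(x)\ge D(y)(x-y)$ for all $x\ge0$. Hence $\beta_A(1/D(y))\le y$, and \eqref{transfer} with $s=D(y)$ gives the first inequality. For \eqref{nashinf}, take $y=\|f\|_2^2/\rho$ and use Theorem \ref{main1}. If $D(y)=0$, use instead $\re(g(A)f,f)\ge0$.\qed

\section{Optimality of the constants}\label{optimal}

We now complete the proofs of Theorems \ref{main2} and \ref{main3}. The examples contain a reservoir, that is, a point of large measure. It carries almost all the $L^1$-norm of the test function, and it feeds a set of small measure which carries almost all the $L^2$-norm. The matrices $A$ have non-positive off-diagonal entries, so the semigroups preserve positivity. On a finite set, a semigroup that is contractive on $L^1$ is automatically bounded on $L^2$.

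\subsection{The lower bound in Theorem \ref{main2}}

Let $1\le p<2$. Since $C_p\ge C_\infty=1$, we may assume $\nu\ne0$. We keep the notation \eqref{W}.

\medskip\noindent\emph{Step 1: the semigroup.}
Fix integers $n\ge2$, $N\ge1$ and a number $\varepsilon>0$. On $X=\{0,1,\dots,N\}$, let $\mu(0)=n$ and $\mu(j)=\varepsilon^2/n$ for $j\ge1$. We write $f=(m,k)$ when $f(0)=m/n$ and $f(j)=k_j/\varepsilon$ for $j\ge1$. Then
$$
\|f\|_q^q=n^{1-q}|m|^q+\frac{\varepsilon^{2-q}}n\sum_{j\ge1}|k_j|^q .
$$
Define
\begin{equation}\label{chain}
A_N(m,k)=\Big(\frac mn,\ \big(k_j+n(k_j-k_{j-1})\big)_{1\le j\le N}\Big),\qquad\text{with }k_0:=\sqrt2\,m .
\end{equation}
For $1\le q<\infty$, Young's inequality gives
$$
\sum_{j=1}^N\re\big[(k_j-k_{j-1})\bar k_j|k_j|^{q-2}\big]\ge\frac1q\sum_{j=1}^N\big(|k_j|^q-|k_{j-1}|^q\big)\ge-\frac{2^{q/2}}q|m|^q,
$$
where $\bar z|z|^{q-2}=0$ for $z=0$. With $q=2$ this shows that
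$$
\re(A_Nf,f)-\|f\|_2^2\ge-(1+1/n)|m|^2\ge-(1+1/n)\|f\|_1^2 .
$$
So \eqref{H} holds with $\beta=1+1/n$. With $q\in\{1,p\}$ it shows that
$$
\re\int(A_Nf)\,\bar f|f|^{q-2}\,d\mu\ge\Big(n^{-q}-\frac{2^{q/2}}q\,\varepsilon^{2-q}\Big)|m|^q .
$$
Because $q<2$, this is non-negative for small $\varepsilon$. By the Lumer--Phillips theorem, $A_N\in\A_p$ for such $\varepsilon$.

In the coordinates $(m,k)$, neither $A_N$ nor the inner product depends on $\varepsilon$. Hence the form $Q_N$ attached to $A_N$ by \eqref{goal} does not depend on $\varepsilon$, while $\|f\|_1\to|m|$ as $\varepsilon\to0$. Therefore
\begin{equation}\label{low1}
-Q_N(m,k)\le(1+1/n)\,C_p(g,1)\,g(1)\,|m|^2 .
\end{equation}

\noindent\emph{Step 2: the limit $N\to\infty$.}
Give $\ell^2$ the inner product $\langle k,l\rangle=\frac1n\sum_{j\ge1}k_j\bar l_j$. Let $A$ be the bounded operator \eqref{chain} with $N=\infty$, acting on $\mathbb C\oplus\ell^2$ with squared norm $|m|^2/n+\langle k,k\rangle$. The subspace $\{m=0\}$ is invariant. On it, $A$ acts as $A_0=I+n(I-V)$, where $V$ is the right shift. Put
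$$
\omega=\frac n{n+1-1/n}<1,\qquad u_j=\sqrt2\,\omega^j,\qquad z_n=1+n(1-\omega).
$$
A direct computation gives
$$
A(1,u)=\frac1n(1,u),\qquad A_0^*u=z_nu .
$$
As $\|e^{-tA_0}\|\le e^{-t}$, the semigroup $e^{-tA}$ is bounded. The projection $\Pi_N$ on the coordinates $m,k_1,\dots,k_N$ satisfies $\Pi_NA=A_N\Pi_N$, hence $\Pi_Ng(A)=g(A_N)\Pi_N$. So $Q_N(\Pi_Nf)\to Q(f)$, and \eqref{low1} also holds for the form $Q$ of $A$.

\medskip\noindent\emph{Step 3: the test function.}
Let $\psi\in C_c^\infty(0,\infty)$ be real and let $k_j=\psi(j/n)$. By Step 2,
\begin{align*}
Q(1,u+k)={}&\big(g(1/n)-g(1)\big)\big(1/n+\langle u,u\rangle+\langle u,k\rangle\big)\\
&+\big(g(z_n)-g(1)\big)\langle k,u\rangle+\langle(g(A_0)-g(1))k,k\rangle .
\end{align*}
Let $\hat\psi(z)=\int_0^\infty e^{-z\xi}\psi(\xi)\,d\xi$. As $n\to\infty$, we have $z_n\to2$, $\langle u,u\rangle\to1$ and $\langle k,u\rangle\to\sqrt2\,\hat\psi(1)$. By Parseval's formula, the last term equals
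$$
\frac1{2\pi}\int_{-\pi n}^{\pi n}\big[\re g\big(1+n(1-e^{-iy/n})\big)-g(1)\big]\;\Big|\frac1n\sum_jk_je^{-ijy/n}\Big|^2dy .
$$
On the range of integration, $\frac2\pi|y|\le n|1-e^{-iy/n}|\le|y|$. So, uniformly in $n$, the bracket is $O(1+|y|)$, and two summations by parts show that the Riemann sum is $O((1+y^2)^{-1})$. By dominated convergence the integral tends to
$$
\E(\psi):=\frac1{2\pi}\int_\R W(y)\,|\hat\psi(iy)|^2\,dy .
$$
Thus \eqref{low1} gives
$$
C_p(g,1)\,g(1)\ge g(1)+2\theta\sqrt2\,\hat\psi(1)-\E(\psi).
$$
Let $\Gamma'>\Gamma(g,1)$. By Lemma \ref{szego} and homogeneity, we can choose $\psi$ with $\sqrt2\,\hat\psi(1)=\theta/\Gamma'$ and $\E(\psi)\le\theta^2/\Gamma'$. The right side is then at least $g(1)+\theta^2/\Gamma'$. Letting $\Gamma'\downarrow\Gamma(g,1)$ gives $C_p(g,1)\ge S(g,1)$. This completes the proof of Theorem \ref{main2}.\qed

\subsection{The lower bounds in Theorem \ref{main3}}

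Let $p<\infty$. Fix $\lambda>0$, an integer $n\ge1$, numbers $\eta,\delta\in(0,1)$, and a smooth $\lambda$-periodic function $w\ge0$ with $\int_0^\lambda w=1$. Let $Y=\frac\lambda n\Z/\lambda\Z$, with the measure $\varpi$ giving mass $\lambda/n$ to each point. In this subsection $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\varpi)$. Put
$$
Lk(\xi)=\frac n\lambda\big(k(\xi)-k(\xi-\lambda/n)\big).
$$
The operator $P_t=e^{-tL}$ is an average of translations, so it is contractive on every $L^q(\varpi)$.

On $X=\{*\}\cup Y$, let $\mu(*)=1/\eta$ and $\mu|_Y=\eta^2\delta\,\varpi$. We write $f=(m,k)$ when $f(*)=\eta m$ and $f|_Y=k/(\eta\delta)$. Then
$$
\|f\|_q^q=\eta^{q-1}|m|^q+\eta^{2-q}\delta^{1-q}\|k\|^q_{L^q(\varpi)} .
$$
Define
$$
A(m,k)=\big(\eta m,\ Lk+k+\delta w\,(k-2m)\big).
$$
Since $\re\langle Lk,k\rangle\ge0$ and $|k|^2-2\re(m\bar k)\ge-|m|^2$, the inequality \eqref{H} holds with $\beta=\eta+\int w\,d\varpi$.

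The operator $A$ is the difference of $\eta\oplus(L+1+\delta w)$ and of the map $(m,k)\mapsto(0,2\delta wm)$. On $L^q(\mu)$, the semigroup of the former has norm at most $e^{-\eta t}$, and the latter has norm
$$
2\delta^{1/q}\eta^{3/q-2}\|w\|_{L^q(\varpi)} .
$$
For $q\in\{1,p\}$, this is at most $\eta$ when $\delta$ is small enough, uniformly in $n$. Here we use $p<\infty$. By the bounded perturbation theorem, $A\in\A_p$ for such $\delta$. Consequently
\begin{equation}\label{low2}
-Q(1,k)\le C_p(g,1)\,g(1)\Big(\eta+\int w\,d\varpi\Big)\big(1+\eta\lambda\|k\|_\infty\big)^2 .
\end{equation}

\noindent\emph{Lower bound in (i) and (ii).}
Take $n=\lambda=1$ and $w=1$. Then $X$ has two points, $L=0$, and $A$ is a triangular matrix with eigenvalues $\eta$ and $1+\delta$. For real $k$,
$$
Q(1,k)=\eta\big(g(\eta)-g(1)\big)+\frac{g(1+\delta)-g(1)}\delta\,k^2-2\,\frac{g(1+\delta)-g(\eta)}{1+\delta-\eta}\,k .
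$$
Let $\delta\to0$ and then $\eta\to0$ in \eqref{low2}. We obtain $C_p(g,1)g(1)\ge2g(1)k-g'(1)k^2$. The choice $k=g(1)/g'(1)$ gives $C_p(g,1)\ge g(1)/g'(1)$.

\medskip\noindent\emph{Lower bound in (iii).}
Taylor's expansion at $1$ gives $G(1-\zeta)=G(1)-\sum_{j\ge1}c_j\zeta^j$ for $|\zeta|<1$, with $c_j\ge0$ and $\sum c_j=G(1)$. So $b=0$, and $\nu=\sum c_j\delta_{j\lambda}$ is a finite measure carried by the multiples of $\lambda$.

Let $k$ be a real smooth $\lambda$-periodic function, restricted to $Y$, and let $f=(1,k)$. Then $T_tf=(e^{-\eta t},k_t)$, where $\|k_t\|_\infty\le\|k\|_\infty+2\|w\|_\infty$ and, by Duhamel's formula,
$$
k_t=e^{-t}P_tk-\delta\int_0^te^{-v}P_v\big[w\,(k_{t-v}-2e^{-\eta(t-v)})\big]\,dv .
$$
Hence
\begin{align*}
(T_tf,f)-e^{-t}\|f\|_2^2={}&\eta(e^{-\eta t}-e^{-t})+\frac{e^{-t}}\delta\langle P_tk-k,k\rangle\\
&-\int_0^te^{-v}\big\langle w\,(k_{t-v}-2e^{-\eta(t-v)}),P_v^*k\big\rangle\,dv .
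\end{align*}
We have $P_tk(\xi)=\mathbb E\,k(\xi-Z)$ and $P_t^*k(\xi)=\mathbb E\,k(\xi+Z)$, where $Z$ is a multiple of a Poisson variable, with mean $t$ and variance $\lambda t/n$. So these two functions differ from $k(\xi-t)$ and $k(\xi+t)$ by at most $\lambda t\|k''\|_\infty/(2n)$.

Take $\delta=n^{-1/2}$, and let $t$ be a multiple of $\lambda$. The second term above is then $O(te^{-t}n^{-1/2})$, and the whole expression is bounded uniformly in $n$ and $t$. Also $k_{t-v}(\xi)-e^{v-t}k(\xi+v)\to0$ as $n\to\infty$, uniformly in $\xi\in Y$ and $v\in[0,t]$. So the expression converges to
$$
\eta(e^{-\eta t}-e^{-t})-\frac{te^{-t}}\lambda\int_0^\lambda k^2+2\int_0^te^{-v-\eta(t-v)}\int_0^\lambda w(\xi)k(\xi+v)\,d\xi\,dv .
$$
Integrate with respect to $\nu$ and use \eqref{Q} and \eqref{low2}. Then let $\eta\to0$, and finally let $w$ tend weakly to the Dirac mass at $0$ of the circle $\R/\lambda\Z$. Each passage to the limit is justified by bounded convergence. Since $\int te^{-t}\nu(dt)=g'(1)$, and
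$$
\int_0^te^{-v}k(v)\,dv=\frac{1-e^{-t}}{1-e^{-\lambda}}\int_0^\lambda e^{-v}k(v)\,dv
$$
for multiples $t$ of $\lambda$, we arrive at
$$
C_p(g,1)\,g(1)\ge\frac{2g(1)}{1-e^{-\lambda}}\int_0^\lambda e^{-v}k(v)\,dv-\frac{g'(1)}\lambda\int_0^\lambda k^2 .
$$
Smooth periodic functions are dense in $L^2(0,\lambda)$. So the supremum of the right side over $k$ is
$$
\frac{\lambda\,g(1)^2}{g'(1)(1-e^{-\lambda})^2}\cdot\frac{1-e^{-2\lambda}}2=\frac{g(1)^2}{g'(1)}\cdot\frac\lambda2\coth\frac\lambda2 .
$$
This completes the proof of Theorem \ref{main3}.\qed

\subsection{An endpoint assumption is necessary}

\begin{prop}\label{noend}
Let $g$ be a non-linear Bernstein function, $s>0$ and $2<p<\infty$. There are symmetric positivity preserving semigroups on two points, contractive on $L^q$ for $\frac p{p-1}\le q\le p$, for which $\beta_A(1/s)\le1$ and $\beta_{g(A)}(1/g(s))$ is arbitrarily large.
\end{prop}

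\begin{proof}
Take $s=1$. Since $g''(1)<0$, we can fix $M$ with $g'(1)M^{-2}+g''(1)/2<0$. Give the two points masses $\varepsilon^2$ and $M^2$, where $0<\varepsilon<M$, and write $f=(x_0/\varepsilon,x_1/M)$. Then $\|f\|_2^2=|x_0|^2+|x_1|^2$ and $\|f\|_1=\varepsilon|x_0|+M|x_1|$. The exchange $\Sigma$ of $x_0$ and $x_1$ has norm $(M/\varepsilon)^{|1-2/q|}$ on $L^q$. Put
$$
c=(\varepsilon/M)^{1-2/p},\qquad a=1+c^2/M^2,\qquad A=aI-c\,\Sigma .
$$
The semigroup is contractive on $L^q$ in the stated range, because there $\|c\Sigma\|_{q\to q}\le1\le a$. Moreover
$$
(Bf,f)\ge c^2M^{-2}|x_0|^2-2c|x_0||x_1|\ge-M^2|x_1|^2\ge-\|f\|_1^2 .
$$
For $(x_0,x_1)=(1/\varepsilon,0)$ we have $\|f\|_1=1$ and, as $\varepsilon\to0$,
$$
Q(f)=\frac1{\varepsilon^2}\Big(\frac{g(a+c)+g(a-c)}2-g(1)\Big)=\frac{c^2}{\varepsilon^2}\Big(\frac{g'(1)}{M^2}+\frac{g''(1)}2+o(1)\Big).
$$
This tends to $-\infty$, since $c/\varepsilon\to\infty$.
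\end{proof}

\section{Examples of settings}\label{settings}

\subsection{Non-reversible Markov semigroups}

Theorem \ref{main1} applies to every sub-Markov semigroup with a sub-invariant measure $\mu$. For instance, let $P$ be convolution by an arbitrary probability measure on a countable group, and let $A=I-P$. Then $\re(Af,f)$ is the Dirichlet form of the symmetrized measure. So $g(I-P)$ satisfies the same inequality that \cite{gm} gives for the symmetrized walk.

Invariance of the reference measure can also be dispensed with.

\begin{cor}
Let $\mu$ be finite, and let $(T_t)$ be uniformly bounded on $L^2$ and contractive on $L^\infty$. Then \eqref{transfer} holds with $C=S(g,s)$. If $(T_t)$ is also contractive on $L^2$ and $g$ is complete, it holds with $C=g(s)/(sg'(s))$.
\end{cor}

\begin{proof}
Lemma \ref{decay} (ii) gives $\beta_{A^*}\le\beta_A$. The operator $A^*$ belongs to $\A_1$, respectively to $\A_2$, so Theorem \ref{main2} or \ref{main3} bounds $\beta_{g(A^*)}$. Finally $g(A^*)\in\A_1$ has adjoint $g(A)$, and the same lemma gives $\beta_{g(A)}\le\beta_{g(A^*)}$.
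\end{proof}

\subsection{Fokker--Planck operators on the Euclidean space}

Let $V$ be a smooth real vector field on $\R^d$, bounded together with its derivatives. Consider
$$
Af=-\sum_{j=1}^d\partial_j^2f-\operatorname{div}(Vf),\qquad\D(A)=H^2(\R^d).
$$
The semigroup preserves positivity and the integral, so it is contractive on $L^1$. Moreover
$$
\re(Af,f)=\|\nabla f\|_2^2-\frac12\int(\operatorname{div}V)|f|^2\,dx .
$$
Write Nash's inequality \cite{n} as $\|f\|_2^2\le r\|\nabla f\|_2^2+c_dr^{-d/2}\|f\|_1^2$.

If $\operatorname{div}V\le0$, then $A\in\A_\infty$ by the maximum principle. So $g(A)$ has the rate function $c_d\,[g^{-1}(1/r)]^{d/2}$, whatever the size of $V$.

Now let $d\ge3$, and assume only that $\operatorname{div}V\le\gamma(d-2)^2/(2|x|^2)$ with $0<\gamma<1$. Contractivity on $L^\infty$ may fail. However, Hardy's inequality gives $\re(Af,f)\ge(1-\gamma)\|\nabla f\|_2^2$, so $A\in\A_2$. By Theorem \ref{main3}, for $0<\alpha<1$ and $r>0$,
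$$
\|f\|_2^2\le r\re(A^\alpha f,f)+\frac{c_d}{\alpha(1-\gamma)^{d/2}}\,r^{-d/(2\alpha)}\,\|f\|_1^2 .
$$

\section{Appendix on factorization}\label{appendix}

The first lemma is the Wiener--Hopf factorization of a symmetric random walk.

\begin{lem}\label{wh}
Let $F\ne\delta_0$ be a symmetric probability measure on $[-K,K]$. There are $\zeta\in[0,1)$ and a probability measure $\chi$ on $(0,K]$ such that
$$
\delta_0-F=(1-\zeta)\,(\delta_0-\chi)*(\delta_0-\check\chi).
$$
Moreover, the Laplace transform $\hat\chi$ of any probability measure $\chi$ on $(0,K]$ satisfies
\begin{equation}\label{outer}
\frac1\pi\int_\R\frac{\log|1-\hat\chi(iy)|}{1+y^2}\,dy=\log(1-\hat\chi(1))>-\infty .
\end{equation}
\end{lem}

\begin{proof}
The walk with step law $F$ oscillates. Let $\chi$ be the law of its first strictly positive value, and $\chi_-$ the law of its first non-positive value after time $0$. The classical factorization \cite[Sections XII.3 and XVIII.3]{f} states that $\delta_0-F=(\delta_0-\chi)*(\delta_0-\chi_-)$. By the strong Markov property and symmetry, $\chi_-=\zeta\delta_0+(1-\zeta)\check\chi$, where $\zeta=\chi_-(\{0\})<1$. This gives the first assertion.

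For $u>1$, the function $\log|u-\hat\chi(z)|$ is harmonic in the right half-plane, and it is bounded and continuous on the closed half-plane. So its value at $z=1$ is the Poisson integral of its boundary values. As $u\downarrow1$ it decreases to $\log|1-\hat\chi(z)|$, because $|\hat\chi|\le1$. Monotone convergence gives \eqref{outer}.
\end{proof}

The second lemma is one half of the Szeg\H{o}--Krein theorem of prediction theory. See \cite{dm} for that theorem and for outer functions. We prove the form used above.

\begin{lem}\label{szego}
Let $W\ge0$ be even and continuous, with $W(y)/(1+y^2)$ bounded, and let
$$
\Gamma'>\exp\Big(\frac1\pi\int_\R\frac{\log W(y)}{1+y^2}\,dy\Big).
$$
Then there is a real $\psi\in C_c^\infty(0,\infty)$ with $\sqrt2\,\hat\psi(1)=1$ and
$$
\E(\psi)=\frac1{2\pi}\int_\R W(y)|\hat\psi(iy)|^2\,dy<\Gamma' .
$$
\end{lem}

\begin{proof}
By monotone convergence, we can fix $\eta>0$ such that
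$$
\Gamma_\eta:=\exp\Big(\frac1\pi\int_\R\frac{\log\big(W(y)+\eta(1+y^2)\big)}{1+y^2}\,dy\Big)<\Gamma' .
$$
Let $O$ be the outer function in the right half-plane with $|O(iy)|^2=\eta+W(y)/(1+y^2)$ and $O(1)>0$. Both $O$ and $1/O$ are bounded, and $O(\bar z)=\overline{O(z)}$. Since the Poisson integral of $\log(1+y^2)$ at $z=1$ is $\log4$, we have $O(1)^2=\Gamma_\eta/4$.

By the Paley--Wiener theorem, $(1+z)^{-2}O(z)^{-1}$ is the Laplace transform of a real function $\psi_0\in H^1(\R)$ vanishing on $(-\infty,0)$. It satisfies
$$
2\hat\psi_0(1)^2=\frac1{2\Gamma_\eta},\qquad\E(\psi_0)\le\frac1{2\pi}\int_\R\frac{dy}{1+y^2}=\frac12 .
$$
Hence $\E(\psi_0)/(2\hat\psi_0(1)^2)\le\Gamma_\eta<\Gamma'$. The functionals $\psi\mapsto\E(\psi)$ and $\psi\mapsto\hat\psi(1)$ are continuous on $H_0^1(0,\infty)$, in which $C_c^\infty(0,\infty)$ is dense. It remains to approximate $\psi_0$ and normalize.
\end{proof}

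\end{document}
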